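\documentclass[prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\reg}{\mathrm{reg}}
\begin{document}

\title{Vertex-Independent State Counting and Pole Structure of $\eta(1405/1475)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best evidence for two states in $\eta(1405/1475)$ is a three-body unitary
fit that succeeds with two bare states and fails with one, for dipole decay
vertices. We remove the assumption on the vertices. For given rescattering, we
find in closed form the best fit of any three-meson amplitude $A$ by one bare
state whose vertex is a free function. At each energy the fit misses the
fraction $(1-C)/2$ of $A^\dagger A$, where $C=|A^TS^\dagger A|/A^\dagger A$ and
$S$ is the three-body $S$ matrix without bare states. Two bare states always
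suffice. Under two explicit nondegeneracy conditions, a two-state amplitude
cannot be reproduced by one bare state with any vertex. The reason is not the
flat peak or the poles, since we construct a one-state model with exactly the
same inclusive spectrum and poles. We also derive a fit-free test that needs
only the $K\bar K\pi$ amplitude and the measured $\eta\pi\pi$ rate. With
physical masses the $\eta(1405)$ pole pair becomes a quartet, whose members we
estimate to lie within 0.2~MeV of their center. The work is analytic, and no
new fit is made.
\end{abstract}

\maketitle

\section{Introduction}

It is still unsettled whether the isoscalar pseudoscalar structure at
1.4--1.5~GeV, $\eta(1405/1475)$, is one state or two. The $K\bar K\pi$ spectra
often call for two resonances, while the $\eta\pi\pi$ and $\gamma\rho$ spectra
show one peak~\cite{pdg}. The quark model has room for one state above
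$\eta(1295)$. A triangle singularity shifts and distorts the peak differently
in different final states~\cite{wu2012}, so counting peaks does not count
states.

BESIII has extracted the $0^{-+}$ amplitude of $J/\psi\to\gamma K_SK_S\pi^0$
and found an almost flat spectrum between 1.4 and 1.5~GeV~\cite{bes3}. Nakamura
{\it et al.} fitted the corresponding Dalitz plots with a three-body unitary
coupled-channel model~\cite{nak1,nak2}. In the isospin limit they found three
poles, with masses and widths in MeV of
\begin{equation}
(1401.6,\,65.8),\quad(1401.6,\,66.3),\quad(1495.0,\,86.4).
\label{eq:poles}
\end{equation}
The first two are $\eta(1405)$ on the two sheets of the $K^*\bar K$ cut. They
concluded that two bare states are needed, because one bare state did not
reproduce the flat peak. Their vertices were dipoles, with the cutoffs fixed at
700~MeV.

Cheng, Qiu and Zhao later described the same distributions with a single state
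in this region, together with $\eta(1295)$ and nonresonant terms~\cite{cheng}.
They used energy-dependent form factors and free coupling phases, without full
three-body unitarity. The recent unitary analysis of the $1^{++}$
wave~\cite{hu} also relies on a parametrized short-distance interaction. A
failed fit of this kind excludes one parametrization and leaves the others
open.

In this work we keep three-body unitarity and all rescattering, and let the
vertices be arbitrary. We answer three questions:
\begin{itemize}
\setlength{\itemsep}{0mm}
\item How well can one bare state fit a given amplitude, and when are two
      required?
\item Do the flat peak and the poles require two?
\item What happens to the $\eta(1405)$ poles when the charged and neutral
      thresholds are separated?
\end{itemize}

Several ingredients are known. The phase condition we use is Watson's
theorem~\cite{watson} in multichannel form. For $S=1$, our $C$ is essentially
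the phase rigidity of open wave systems~\cite{rigid}, where its loss signals
overlapping resonances~\cite{savin}. The distance from a complex vector to the
real ones also appears in quantum information~\cite{imag}. The spectral
inversion below is a standard use of Herglotz functions~\cite{herglotz} in a
Friedrichs--Lee model~\cite{lonigro}. That poles repeat on neighboring sheets
is well known~\cite{eden,roper,dcc}, as are the extra sheets opened by isospin
breaking~\cite{dong}. What we add is the exact solution of the one-state
fitting problem, its consequences for $\eta(1405/1475)$, and a formula with an
error bound for the repeated poles.

\section{Model}

We use the Hamiltonian form of the model of Refs.~\cite{kamano,nak1,nak2},
\begin{equation}
H=\begin{pmatrix} M & F^\dagger\\ F & H_c\end{pmatrix}.
\end{equation}
Here $M$ is the real symmetric mass matrix of $n$ bare states, and
$F=(F_1,\dots,F_n)$ are their decay vertices. The continuum Hamiltonian $H_c$
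contains the isobar--spectator and three-meson states. It generates the isobar
propagators $\tau$ and the interaction $V$, made of $Z$ diagrams and
vector-meson exchange, and thus all triangle and higher loops. We keep $H_c$
fixed. As usual, we take it to be time-reversal invariant, with a complete set
of scattering states.

In Refs.~\cite{nak1,nak2}, each $F_i$ is a sum of isobar--spectator dipoles.
Here $F_i$ may be any normalizable, time-reversal-even continuum state.

At total energy $E$, a $0^{-+}$ three-meson amplitude is a function on the
Dalitz plots of $K\bar K\pi$, $\eta\pi\pi$, etc. These functions form a Hilbert
space, with the phase-space integral as inner product $\ip{a}{b}=a^\dagger b$.
Let $S(E)$ be the $S$ matrix of $H_c$ on this space, including its disconnected
parts. It is unitary and symmetric, so
\begin{equation}
\Theta a\equiv S a^*
\end{equation}
is antiunitary and $\Theta^2=1$. We call a vector {\it real} if $\Theta a=a$.
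The inner product of two real vectors is a real number.

The dressed decay amplitude of state $i$ is
$f_i(E)=\langle abc,\mathrm{out}|F_i\rangle$. Time reversal gives
$\langle abc,\mathrm{in}|F_i\rangle=f_i^*$, and $S$ converts in states to out
states. Hence
\begin{equation}
\Theta f_i=f_i ,
\label{eq:watson}
\end{equation}
which is Watson's theorem. Conversely, by completeness, every
square-integrable real field $f(E)$ defines an allowed vertex.

With complex production couplings $g=(g_1,\dots,g_n)^T$, the production
amplitude is
\begin{align}
A(E)&=\sum_i f_i(E)\,x_i(E),\qquad x=G(E+i0)\,g,
\label{eq:amp}\\
G^{-1}(z)&=z-M-\Sigma(z),\\
\Sigma_{ij}(z)&=\int dE\,\frac{\gamma_{ij}(E)}{z-E}+\Sigma'_{ij}(z),
\quad\gamma_{ij}=\ip{f_i}{f_j}.
\end{align}
The term $\Sigma'$ comes from channels such as $\rho\rho$ that do not rescatter
into three mesons. We regard them as a separate block of $H_c$. The rate in an
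energy window $I$ is $\int_I dE\,w\,\|A\|^2$, where $w(E)>0$ contains the photon
phase space.

We also need the behavior of $\Sigma$ at the complex thresholds $E_c$, such as
that of $K^*\bar K$. For this we take isobar--spectator vertices. We assume, as
pole extractions do~\cite{nak2,hu}, that the momentum contour can be deformed so
that $V$ and $F$ are regular on it. At small spectator momentum $q$, each is
then $q^\ell$ times an analytic function of $q^2$, where $\ell$ is the orbital
angular momentum.

The isobar pole contributes $z_c/(k_c^2-q^2)$ to $\tau$, where $k_c^2$ has a
simple zero at $E=E_c$. For $|k|<|q_0|$ and $k$ above the path,
\begin{equation}
\int_0^{q_0}\frac{dq}{k^2-q^2}
=\frac{1}{2k}\ln\frac{q_0+k}{q_0-k}-\frac{i\pi}{2k},
\end{equation}
and the first term is analytic in $k^2$. A loop
$\int dq\,q^{2\ell+2}h(q^2)z_c/(k_c^2-q^2)$ is therefore analytic near $E_c$,
apart from $-i\zeta_c h(k_c^2)$, with
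\begin{equation}
\zeta_c=\tfrac{\pi}{2}z_c k_c^{2\ell+1}.
\end{equation}
Thus $\tau=\tau^{\reg}-i\sum_c|c\rangle\zeta_c\langle c|$, where $\langle c|$
removes the factor $q^\ell$ and sets $q^2=k_c^2$.

Define $u^T=\langle c|(1-V\tau^{\reg})^{-1}F$ and
$t=\langle c|(1-V\tau^{\reg})^{-1}V|c'\rangle$. Summing the insertions of
$\zeta=\mathrm{diag}(\zeta_c)$ in $\Sigma=F^T\tau(1-V\tau)^{-1}F$ gives
\begin{equation}
\Sigma=\Sigma^{\reg}-i\,u\,(1+i\zeta t)^{-1}\zeta\,u^T .
\label{eq:thr}
\end{equation}
The functions $\Sigma^{\reg}$, $u$ and $t$ have no branch point at $E_c$.
Changing the sheet of channel $c$ reverses the sign of $\zeta_c$.

\section{Results}

\subsection{One-state fit and comparison with two-state solutions}

A bin-by-bin amplitude analysis determines $A(E)$ up to an overall phase
$\phi(E)$. We therefore define the one-state residual as
\begin{equation}
\mathcal R[A]=\inf\int_I dE\,w\,\big\|A-e^{i\phi}A^{(1)}\big\|^2 .
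\end{equation}
The infimum runs over all $\phi(E)$ and all amplitudes $A^{(1)}$ of the form
(\ref{eq:amp}) with $n=1$, for any vertex, bare mass and production coupling.
We take $I$ to be a closed interval inside the continuum, on which $\|A\|$ is
continuous and positive.

\medskip\noindent{\bf Result 1.} {\it The infimum is attained, and}
\begin{equation}
\mathcal R[A]=\frac12\int_I dE\,w\,\|A\|^2(1-C),\quad
C=\frac{|A^TS^\dagger A|}{A^\dagger A}.
\label{eq:main}
\end{equation}

We first prove the lower bound. At fixed $E$, write $A=U+iW$ with the real
vectors $U=(A+\Theta A)/2$ and $W=(A-\Theta A)/2i$. Then
\begin{equation}
A^TS^\dagger A=\ip{\Theta A}{A}=\|U\|^2-\|W\|^2+2i\ip{U}{W}.
\label{eq:bil}
\end{equation}
Choose the phase of $A$ so that this number is nonnegative. Then $U\perp W$,
$\|U\|^2=\|A\|^2(1+C)/2$ and $\|W\|^2=\|A\|^2(1-C)/2$.

Any real unit vector $e$ obeys
$|\ip{e}{A}|^2=\ip{e}{U}^2+\ip{e}{W}^2\le\|U\|^2$, because $U\perp W$ and
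$\|W\|\le\|U\|$. So for every complex number $y$,
\begin{equation}
\|A-ye\|^2\ge\tfrac12\big(\|A\|^2-|A^TS^\dagger A|\big),
\label{eq:dist}
\end{equation}
with equality at $ye=U$. By Eqs.~(\ref{eq:watson}) and (\ref{eq:amp}), a
one-state amplitude has the form $ye$. Integrating gives the lower bound.

To attain it, we must produce $U(E)$ from a Hamiltonian whose self-energy is
generated by its own vertex. Let $\sigma(E)$ be a probability density with a
finite second moment on an interval $J$ of the continuum. Assume that it is
bounded away from zero on compact subsets of the interior of $J$. Set
\begin{align}
G_1(z)&=\int_J\frac{\sigma(E)\,dE}{z-E},\qquad m=\int_J E\,\sigma\,dE,\\
\Sigma_1(z)&=z-m-1/G_1(z).
\end{align}
For $\im z>0$, the Cauchy--Schwarz inequality gives
$-\im G_1\ge|G_1|^2\,\im z$, and hence $\im\Sigma_1\le0$. Also $z\Sigma_1(z)$
tends to the variance of $\sigma$ as $z\to i\infty$. By the Herglotz
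representation, $\Sigma_1(z)=\int d\nu(E)/(z-E)$ with a finite positive measure
$\nu$~\cite{herglotz}.

The singular part of $\nu$ is carried by the points where
$|\im\Sigma_1(E+i\epsilon)|\to\infty$~\cite{herglotz}, which requires
$G_1\to0$. There are no such points. In the interior of $J$, $|\im G_1|$ stays
away from zero. Elsewhere $|\re G_1|$ does, because its integrand has one sign.
Therefore $d\nu=\sigma\,dE/|G_1(E+i0)|^2$.

It follows that, for any real unit field $e(E)$, the bare mass $m$ and the vertex
\begin{equation}
f(E)=\frac{\sqrt{\sigma(E)}}{|G_1(E+i0)|}\,e(E)
\label{eq:inv}
\end{equation}
define a one-state model with self-energy $\Sigma_1$ and propagator $G_1$. Its
amplitude is $g\sqrt\sigma\,e$ up to a phase. Now take $J=I$, $e=U/\|U\|$ and
$|g|^2\sigma=\|U\|^2$. This $\sigma$ is allowed since $\|U\|^2\ge\|A\|^2/2$.
The model gives equality in Eq.~(\ref{eq:dist}) at every $E$, which proves
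Result~1.

\medskip
The bound (\ref{eq:dist}) holds for any $y(E)$. It is thus unaffected by
$\Sigma'$, by energy-dependent production, or by real energy-dependent form
factors. Replacing $S$ by $\tilde S$ changes $C$ by at most $\|S-\tilde S\|$.

Nonresonant terms with known Dalitz shapes $p_j$ and free complex coefficients
can also be allowed. Let $Q$ project onto the orthogonal complement of all $p_j$
and $\Theta p_j$. Since $Q$ commutes with $\Theta$, Eq.~(\ref{eq:main}) applied
to $QA$ is a lower bound on the residual. Free relative phases between the decay
couplings, as in Ref.~\cite{cheng}, are not allowed. Rescattering fixes them
through Eq.~(\ref{eq:watson}), and this is what $C$ tests.

\medskip\noindent{\bf Result 2.} {\it If $\|A\|^2$ and $A^TS^\dagger A$ are
H\"older continuous on $I$, then $A$ is reproduced exactly by a model with two
bare states. The minimal number of bare states is thus one if $C\equiv1$, and
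two otherwise.}

Write $A=U+iW$ without adjusting the phase. By Eq.~(\ref{eq:bil}), the
$2\times2$ Gram matrix $\gamma_0$ of $(U,W)$ is H\"older continuous, with some
exponent in $(0,1)$. Extend $U$ and $W$ to a slightly larger interval $J$ so that
$\gamma_0$ keeps this property and vanishes at the ends. Choose $M=m\mathbf 1$
with $m\notin J$, $g=(1,i)^T/\epsilon$, and
\begin{equation}
(f_1,f_2)=\epsilon\,(U,W)\,Y(E),
\end{equation}
where $Y(E)$ is a real $2\times2$ matrix on $J$. The self-energy is
$\epsilon^2$ times the Cauchy transform of $Y^T\gamma_0Y$.

Let $\xi=G\,(1,i)^T$, and let $X[Y]$ be the real matrix with columns $\re\xi$
and $\im\xi$. The model amplitude is $(U,W)Y\xi$, which equals $U+iW$ if
\begin{equation}
Y=X[Y]^{-1}.
\end{equation}
At $\epsilon=0$ the right side is $Y_0=(E-m)\mathbf 1$. H\"older functions form
a Banach algebra, and the Cauchy transform is bounded on those that vanish at
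the ends of $J$~\cite{musk}. On the unit H\"older ball around $Y_0$, the right
side is therefore $Y_0+O(\epsilon^2)$, with Lipschitz constant $O(\epsilon^2)$.
For small $\epsilon$ it is a contraction of the ball, and its fixed point is the
required model.

\medskip
Result~2 shows that $C$ is all that one reaction can tell about the number of
bare states when the vertices are free. We now apply it to two-state solutions.
Let $I_0\subset I$ be an open interval on which $x$ is analytic and $\gamma$ is
continuous.

\medskip\noindent{\bf Result 3.} {\it For a two-state amplitude,}
\begin{equation}
\mathcal R=\int_I dE\,w\,
\frac{2\det\gamma\;[\im(x_1^*x_2)]^2}{x^\dagger\gamma x+|x^T\gamma x|}.
\label{eq:two}
\end{equation}
{\it It is strictly positive if both of the following hold.
(i)~The decay amplitudes $f_1$ and $f_2$ are not proportional at some energy in
$I_0$.
(ii)~Some complex threshold, reached by continuation from $I_0$, has a coupling
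vector $u$ that is not identically parallel to $g$, and $u^Tx\not\equiv0$.
In that case no one-state model, with any vertex, reproduces the amplitude.}

Here $\|A\|^2=x^\dagger\gamma x$ and $A^TS^\dagger A=x^T\gamma x$. Also
$U=\sum_i f_i\,\re x_i$ and $W=\sum_i f_i\,\im x_i$. Equation~(\ref{eq:bil})
gives
\begin{align}
\|A\|^4-|A^TS^\dagger A|^2&=4\big(\|U\|^2\|W\|^2-\ip{U}{W}^2\big)\nonumber\\
&=4\det\gamma\;[\im(x_1^*x_2)]^2,
\end{align}
and Eq.~(\ref{eq:two}) follows from Eq.~(\ref{eq:main}). By (i), $\det\gamma>0$
on an open subset of $I_0$. It remains to show that the real-analytic function
$\im(x_1^*x_2)$ does not vanish identically on $I_0$.

Suppose that it does. The ratio $x_2/x_1$, or its inverse, is then real on $I_0$
and meromorphic in the upper half plane. By Schwarz reflection it continues to a
single-valued meromorphic function in the lower half plane. So the values $x_+$
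and $x_-$ on the two sheets of the threshold are parallel. On the other hand,
Eq.~(\ref{eq:thr}) gives
\begin{equation}
G_-^{-1}x_+=g-\frac{2i\zeta}{1+\zeta^2t^2}\,u\,(u^Tx_+).
\end{equation}
Since $G_-^{-1}x_-=g$, the right side must be parallel to $g$. By analyticity,
either $u\parallel g$ or $u^Tx_+=0$ holds identically. This contradicts (ii),
and Result~3 is proved.

\medskip
Condition (i) cannot be dropped: if $f_1$ and $f_2$ are proportional throughout
$I$, then $\mathcal R=0$. It holds whenever the two sets of three-meson decay
couplings are not proportional and the dressed isobar amplitudes are linearly
independent at one energy.

Condition (ii) can be read from the structure of the solution in
Ref.~\cite{nak2}. There the lighter bare state does not couple to $\rho\rho$,
and this channel does not rescatter, so $u=(0,u_2)^T$. The fitted $\gamma\rho$
rate is nonzero, so $u^Tx\not\equiv0$. Hence (ii) holds if $g_1\ne0$ and the
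continuation reaches the $\rho\rho$ threshold. One can also bypass (ii). At any
one energy $x_2/x_1$ is a M\"obius function of $g_2/g_1$, so it is real only for
$g_2/g_1$ on a single circle.

We have not checked these conditions numerically for the published parameters.
Subject to them, the need for a second bare state extends from dipole vertices
to all vertices. Its size, Eq.~(\ref{eq:two}), involves only $2\times2$ matrices
that such a fit already computes.

A direct test on data should not require the $\eta\pi\pi$ amplitude, whose phase
relative to $K\bar K\pi$ is not measured by interference. Split $A=A_K+A_o$ into
$K\bar K\pi$ and the other three-meson channels, with rates $N_K$ and $N_o$ in
$I$.

\medskip\noindent{\bf Result 4.} {\it Every one-state model obeys}
\begin{equation}
\bar C_K\equiv\frac1{N_K}\int_I dE\,w\,|A_K^TS^\dagger A_K|
\;\ge\;\frac{N_K-N_o}{N_K+N_o}.
\label{eq:test}
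\end{equation}

Let $a=\|A_K\|^2$ and $b=\|A_o\|^2$. In a one-state model, $A$ is a multiple of a
real unit vector. The squared distance from $A_K$ to the complex line through
$A$ is $a-a^2/(a+b)$. Applying Eq.~(\ref{eq:dist}) to $A_K$ gives
\begin{equation}
\tfrac12\big(a-|A_K^TS^\dagger A_K|\big)\le a-\frac{a^2}{a+b}.
\end{equation}
We integrate with the weight $w$ and use the Cauchy--Schwarz inequality
$\int w\,a^2/(a+b)\ge N_K^2/(N_K+N_o)$. This yields Eq.~(\ref{eq:test}).

The bound cannot be improved without more information on $S$. It is saturated
in two channels by $A\propto(\cos\alpha,\sin\alpha)^T$ with $0\le\alpha\le\pi/4$,
when $S$ is the reflection that leaves $A$ fixed.

\medskip
Only the $K\bar K\pi\to K\bar K\pi$ block of $S$ enters $\bar C_K$. For an
isoscalar with positive $C$ parity, the $K\bar K$ pair has isospin one and even
angular momentum, so $K_SK_S\pi^0$ determines all of $A_K$.

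Reference~\cite{nak1} uses the measured ratio
$R_1=N_K/N_{\eta\pi^+\pi^-}=6.8$--$11.9$ for $I=[1350,1550]$~MeV. Isospin gives
$N_o=\frac32N_{\eta\pi^+\pi^-}$, if we neglect isospin violation and the
$K\bar K\eta$ channel, which opens near 1540~MeV. One bare state then requires
\begin{equation}
\bar C_K\ge\frac{R_1-3/2}{R_1+3/2}>0.63 .
\label{eq:num}
\end{equation}
The bound rises to 0.77 at the upper end of the range of $R_1$. A smaller
measured value would exclude every one-state model of the form (\ref{eq:amp}),
without any fit.

\subsection{Pole structure of $\eta(1405/1475)$}

We next ask whether the spectrum and the poles can replace $C$ as evidence for
two bare states. Consider a model with any $n$ and no bound state. Assume that
its inclusive spectrum, summed over all channels, is continuous and positive in
the interior of the continuum.

\medskip\noindent{\bf Result 5.} {\it There is a one-state model with the same
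$H_c$ and the same inclusive spectrum. It has every pole that contributes to
this spectrum, at the same position and on the same sheet.}

Set
\begin{equation}
G_1(z)=g^\dagger G(z)\,g/g^\dagger g .
\end{equation}
This is the resolvent of $H$ in the normalized produced state. Its spectral
density $\sigma$ is the normalized inclusive spectrum, with $w$ divided out. The
second moment is finite because the $F_i$ are normalizable. So
Eq.~(\ref{eq:inv}), used on the whole continuum, gives a one-state model whose
propagator is exactly $G_1$. The two functions agree in the upper half plane,
and hence on every sheet.

Moreover, $\sigma=(i/2\pi)[G_1(E+i0)-G_1(E-i0)]$, and the second term has no
poles in the lower half plane. The poles of the continued $G_1$ are thus exactly
those of the continued spectrum. This proves Result~5.

\medskip
The poles in Eq.~(\ref{eq:poles}) are therefore properties of the fitted
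spectrum, whatever the number of bare states behind it. Likewise,
Eq.~(\ref{eq:inv}) reproduces any positive, continuous $K\bar K\pi$ lineshape in
$I$. The failure to fit the flat peak in Ref.~\cite{nak1} thus reflects the
restricted vertices. The price of using one bare state is a vertex with
structure, since $\Sigma_1$ has a pole wherever $G_1$ vanishes. Lineshapes cannot
exclude such a vertex, but $C$ can.

A constant-width example shows the size of the effect. Measure $E$ from the
midpoint of the two poles, and take $g=(1,0)^T$ and
\begin{equation}
G^{-1}=\begin{pmatrix}E+ib_1&-\mu\\-\mu&E+ib_2\end{pmatrix},
\quad \pi\gamma=\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix}.
\end{equation}
The poles are at $\pm a_0-ib_0$, where $2b_0=b_1+b_2$ and
$a_0^2+b_0^2=\mu^2+b_1b_2$. One finds
\begin{align}
\pi\|A\|^2&=\frac{b_1E^2+b_2(a_0^2+b_0^2)}{(E^2-a_0^2-b_0^2)^2+4b_0^2E^2},\\
C(0)&=\Big|1-\frac{2b_1b_2}{a_0^2+b_0^2}\Big| .
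\end{align}
We take $a_0=47$~MeV and $b_0=38$~MeV, the half-separation and mean half-width in
Eq.~(\ref{eq:poles}). Both $b_1=0$ and $b_1=12$~MeV give a top that is flat to
about 10\% for $|E|\le a_0$. Yet $C(0)$ is 1 in the first case and 0.58 in the
second. This is only an illustration, since it ignores the $K^*\bar K$
threshold.

Finally we turn to the $\eta(1405)$ pair. The $K^{*+}K^-$ and $K^{*0}\bar K^0$
thresholds differ by about 8~MeV~\cite{pdg}. This is comparable to the distance
from the pair to the isospin-averaged threshold, so the isospin limit needs
justification.

Let $G^{\reg}=(E-M-\Sigma^{\reg})^{-1}$, and let $\det(G^{\reg})^{-1}$ have a
simple zero $E_0$ near $N$ complex thresholds. Write
\begin{equation}
T\equiv t+u^TG^{\reg}u=\frac{\beta\beta^T}{E-E_0}+B(E).
\end{equation}
Take a disk $|E-E_0|\le r$ that contains no threshold and no other zero of
$\det(G^{\reg})^{-1}$. Assume that $\Sigma^{\reg}$, $u$ and $t$ are analytic in
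it, and that $1+i\zeta t$ is invertible on every sheet. Let $\delta$, $L$ and
$\varepsilon$ be the maxima in the disk of $\sum_c|\beta_c^2\zeta_c|$,
$\sum_c|\beta_c^2\,d\zeta_c/dE|$ and $\|\zeta^{1/2}B\zeta^{1/2}\|$, respectively.

\medskip\noindent{\bf Result 6.} {\it If $\varepsilon<1$ and
$\delta<(1-\varepsilon)r$, the disk contains exactly one pole $E_s$ on each of
the $2^N$ sheets, labeled by the signs $s_c=\pm$ of $\zeta_c$. It obeys}
\begin{equation}
\Big|E_s-E_0+i\sum_c s_c\beta_c^2\zeta_c(E_0)\Big|
\le\frac{\delta\,(\varepsilon+L)}{1-\varepsilon}.
\label{eq:mult}
\end{equation}

From Eq.~(\ref{eq:thr}),
\begin{equation}
\det G^{-1}=\det(G^{\reg})^{-1}\,
\frac{\det(1+i\zeta T)}{\det(1+i\zeta t)} .
\end{equation}
The pole term of $T$ has rank one. With $v=\zeta^{1/2}\beta$, the zeros in the
disk are therefore the solutions of
\begin{equation}
E-E_0=-i\,v^T\big(1+i\zeta^{1/2}B\zeta^{1/2}\big)^{-1}v .
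\end{equation}
On every sheet, the right side is analytic and bounded by
$\delta/(1-\varepsilon)<r$. Rouch\'e's theorem gives exactly one solution, and it
lies within $\delta/(1-\varepsilon)$ of $E_0$.

Replacing the inverse matrix by 1 changes the right side by at most
$\delta\varepsilon/(1-\varepsilon)$. Evaluating $v^Tv$ at $E_0$ changes it by at
most $L\delta/(1-\varepsilon)$. Adding these errors gives Eq.~(\ref{eq:mult}).

\medskip
In the isospin limit there is one $p$-wave threshold $\bar E$, and the two poles
differ by $\Delta\simeq-2i\beta^2\zeta(E_0)$. With physical masses there are two
thresholds. To leading order in isospin violation each carries $\beta^2/2$, and
$E_0$ does not move because the state is an isoscalar. The pair then becomes the
quartet
\begin{equation}
E_s\simeq E_0+\frac{\Delta}{4}\sum_{c=1}^{2}s_c
\Big(\frac{E_0-E_c}{E_0-\bar E}\Big)^{3/2}.
\label{eq:quartet}
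\end{equation}

For an estimate, we take the $K^*$ pole at $899-29i$~MeV~\cite{hu}. This gives
$\bar E\simeq1394.6-29i$~MeV and $E_c\simeq\bar E\pm3.9$~MeV. The central values
in Eq.~(\ref{eq:poles}) give $E_0\simeq1401.6-33.0i$~MeV and
$|\Delta|\simeq0.25$~MeV. The two powers in Eq.~(\ref{eq:quartet}) then have
moduli 1.7 and 0.5, so
\begin{equation}
|E_s-E_0|\lesssim0.6\,|\Delta|<0.2~\mathrm{MeV}.
\end{equation}
This estimate assumes $\varepsilon\ll1$, which we have not computed, and it
inherits the uncertainty of $\Delta$. It indicates that the four poles are much
closer together than the thresholds are. Their spread is below the statistical
error of 0.6~MeV quoted for the mass~\cite{nak1}.

\section{Summary and Outlook}

We solved the problem of fitting a three-meson amplitude with one bare state,
for arbitrary vertices and with exact three-body unitarity. The minimal residual
is Eq.~(\ref{eq:main}), and two bare states always remove it. Under two explicit
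nondegeneracy conditions, a two-state amplitude leaves a strictly positive
residual. The two-state conclusion of Refs.~\cite{nak1,nak2} is then independent
of the form factors. Its basis is the relative phases in the amplitude, since one
bare state can reproduce the inclusive spectrum and its poles exactly. We also
obtained the $\eta(1405)$ pole quartet for physical masses.

These results do not settle the experimental question. We have made no fit,
have not improved the central values in Eq.~(\ref{eq:poles}), and have not
evaluated $C$ for the BESIII amplitude. The exclusion statements concern
amplitudes rather than intensities alone, and they hold for a given $H_c$. The
next step is to evaluate Eq.~(\ref{eq:test}) with the bin-by-bin amplitudes.

A value $C<1$ shows that a second short-distance source exists, but does not
identify it. It could be a contact interaction or the tail of $\eta(1295)$, and
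by Result~2 one reaction cannot establish a third. Several reactions can. For
amplitudes $A_r=U_r+iW_r$, let $\lambda_1\ge\lambda_2\ge\cdots$ be the
eigenvalues of $\sum_r(U_rU_r^\dagger+W_rW_r^\dagger)$. The projector $\Pi$ onto
the span of $f_1,\dots,f_n$ commutes with $\Theta$, so
$\sum_r\|\Pi A_r\|^2=\sum_r(\|\Pi U_r\|^2+\|\Pi W_r\|^2)\le\sum_{j\le n}\lambda_j$.
Any model with $n$ bare states thus leaves a residual of at least
$\sum_{j>n}\lambda_j$ at each energy. Adding a second reaction to radiative
$J/\psi$ decay could then test whether $\eta(1295)$ and one further state are
enough, with no assumption on their vertices.

\end{document}
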